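\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The weighted Gelfand problem in dimension ten]{A short proof of the classification of bifurcation diagrams for the weighted Gelfand problem in dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumagai classified the bifurcation diagrams of radial solutions of $-\Delta u=\lambda a(|x|)e^u$ in the unit ball of $\mathbb{R}^{10}$ in terms of an explicit weight $a_H$. The bifurcation curve does not turn if $(a/a_H)'\le 0$, and it turns a finite, nonzero number of times if $(a/a_H)'>0$.

We give a short proof of this theorem by elementary ODE arguments. It consists of one comparison lemma, applied to two explicit barriers, and the Pr\"ufer angle of the linearized equation. No singular solution has to be constructed, and no spectral theory is used. In the second case it is enough to assume that $a/a_H$ is nondecreasing and nonconstant.
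\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}
Denote by $B_1$ the unit ball of $\mathbb{R}^N$, $N\ge3$. This paper concerns the radial classical solutions of
\begin{equation}
\label{gelfand}
\left\{
\begin{alignedat}{2}
-\Delta u&=\lambda a(|x|)e^{u}&\quad&\text{in } B_1,\\
u&>0&&\text{in } B_1,\\
u&=0&&\text{on } \partial B_1,
\end{alignedat}
\right.
\end{equation}
with $\lambda>0$. The standing hypothesis on the weight is
\begin{equation}
a(|x|)\in C^2(\overline{B_1}),\qquad a>0\ \text{ on }[0,1],\qquad a(0)=1.
\tag{A}
\end{equation}

\subsection{The constant weight}
For $a=1$, the pairs $(\lambda,\alpha)$ with $\alpha=\lVert u\rVert_{L^\infty(B_1)}$ form a curve issuing from $(0,0)$, whose shape was found by Joseph and Lundgren \cite{JL}. For $N\le9$ it turns infinitely often around some value of $\lambda$ (\emph{Type I}). For $N\ge10$ it is the graph of an increasing function $\alpha(\lambda)$ that blows up at some finite $\lambda_*$ (\emph{Type II}). Brezis and V\'azquez \cite{BV} related this change to the stability of the singular solution, and so to Hardy's inequality. For other nonlinearities, Miyamoto \cite{M} found curves with a finite, nonzero number of turning points (\emph{Type III}).

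\subsection{General weights}
As in \cite{K}, we put $v=u+\log\lambda$, which leads to
\begin{equation}
\label{ivp}
-\Delta v=a(r)e^v\quad\text{for }0<r\le1,\qquad v(0)=\beta,\quad v'(0)=0.
\end{equation}
For each $\beta\in\mathbb{R}$ this problem has a unique solution $v(r,\beta)$, and it is decreasing in $r$ (Lemma \ref{basic}). Hence the radial solutions of \eqref{gelfand} are exactly the functions $u=v(\cdot,\beta)-v(1,\beta)$, with
\begin{equation*}
\lambda(\beta)=e^{v(1,\beta)},\qquad \alpha(\beta)=\beta-\log\lambda(\beta).
\end{equation*}
The \emph{bifurcation curve} is $\beta\mapsto(\lambda(\beta),\alpha(\beta))$. Its \emph{turning points} are the points where $\lambda(\beta)$ has a local extremum.

Kumagai \cite{K} proved that the curve is of Type I for every weight if $N\le9$, but that its type depends on the weight if $N=10$. From now on $N=10$. His threshold belongs to the family
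\begin{equation*}
a_h(r)=\Bigl(1+\frac{hr^2}{16}\Bigr)e^{hr^2/20},\qquad h>-16.
\end{equation*}
Let $H$ be the first Dirichlet eigenvalue of the unit disk, so that $\sqrt H$ is the first positive zero of the Bessel function $J_0$.

\subsection{Main result}
We give a new proof of the following classification.

\begin{theorem}
\label{main}
Let $N=10$ and let $a$ satisfy {\rm(A)}.
\begin{itemize}
\item[(i)] If $(a/a_H)'\le0$ in $(0,1]$, then the bifurcation diagram is of Type II.
\item[(ii)] If $(a/a_H)'\ge0$ in $(0,1]$ and $a\not\equiv a_H$, then it is of Type III, and $\lambda$ attains its global maximum at the first turning point.
\end{itemize}
In particular, the weight $a_h$ gives Type II for $h\le H$ and Type III for $h>H$.
\end{theorem}

This contains \cite[Theorem 1.5]{K}, where $(a/a_H)'>0$ is assumed in (ii).

The proof in \cite{K} is built on the singular solution for the weight $a$. One establishes its existence, uniqueness and asymptotics, and the convergence of the curve to it. Its stability is decided by three comparison results and the sharp improved Hardy inequality, and this is transferred to the curve by the theory of extremal solutions. Finiteness of the number of turning points then follows from a compactness argument and the spectral theory of the limiting operator. The recent work of Kumagai and Oka \cite{KO} on the closely related equation $-\Delta u=\lambda e^u-f(|x|)$ also proceeds through the singular solution.

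Our proof dispenses with this theory. We estimate the potential $ae^v$ of a regular solution directly, and one comparison lemma gives both bounds in
\begin{equation*}
\frac{16}{r^2+\varepsilon^2}+H\ \le\ ae^{v}\ \le\ \frac{16}{r^2}+h,\qquad \varepsilon^2=\frac{20}{e^\beta-H},
\end{equation*}
each under its own hypotheses. The upper bound yields (i). The lower bound shows that, for nondecreasing $a/a_H$, the curve must turn unless $a\equiv a_H$. Together they show that the Pr\"ufer angle of $\partial_\beta v$ at $r=1$ is bounded and eventually increasing in $\beta$, which limits the number of turns. Beyond elementary analysis, we use only the analytic implicit function theorem.

Several ideas are borrowed. The weights $a_h$ and their explicit singular solutions are Kumagai's, and the Bessel profile comes from \cite{BV}. Lemma \ref{comp} is a version of the Wronskian argument in \cite[Section 4]{K}, which builds on \cite{Gui,GNW}. Comparison with a singular barrier by means of a positive solution of a linear equation was used for autonomous problems by Miyamoto and Naito \cite{MN}; see also \cite[Section 2.2]{KM}. The cubic integral in \eqref{dtheta} is the classical quantity that gives the direction of a turn (cf.\ \cite{CR}), and the observation that the origin dominates it is from \cite[Proposition 5.3]{K}. The Pr\"ufer angle and Picone's identity are classical; an angle is also used to count turning points, for a stellar model, in \cite{Lam}. What we add is the explicit lower barrier with its consequence \eqref{decay}, the rigidity argument in Step 1 of Section \ref{secmain}, and the use of the angle in place of the limiting eigenvalue problem.

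\subsection{Application to extremal solutions}
Theorem \ref{main} also recovers the case $N=10$ of \cite[Corollary 1.6]{K}. Recall (see \cite{CR,Dup}) that there is $\lambda^*\in(0,\infty)$ such that \eqref{gelfand} has no classical solution for $\lambda>\lambda^*$ and has a minimal one $u_\lambda$ for $\lambda<\lambda^*$. The latter is radial and increases with $\lambda$. Thus $\lambda^*=\sup_\beta\lambda(\beta)$. In case (i), $u_\lambda$ is the only radial solution, so $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is unbounded. In case (ii), $\lambda^*=\lambda(\beta^*)$ for some $\beta^*$, so $u^*\le\sup_{\beta\le\beta^*}\alpha(\beta)<\infty$.

\subsection{Plan of the paper}
Section \ref{secbasic} introduces the linearized equation and its Pr\"ufer angle. Section \ref{seccomp} contains the two bounds, and Section \ref{secmain} contains the proof of Theorem \ref{main}.

\section{Basic facts on radial solutions}
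\label{secbasic}
A prime stands for $\partial_r$ and a dot for $\partial_\beta$, and $\Delta f=r^{-9}(r^9f')'$. We write
\begin{equation*}
[f,g]=r^9(fg'-gf'),\qquad\text{so that}\qquad [f,g]'=r^9(f\Delta g-g\Delta f).
\end{equation*}

\subsection{The linearized equation}
The first lemma is standard.

\begin{lemma}
\label{basic}
Problem \eqref{ivp} has a unique solution $v(\cdot,\beta)\in C^2[0,1]$. It is decreasing in $r$ and real analytic in $\beta$. The functions
\begin{equation*}
W:=ae^v,\qquad\phi:=\dot v
\end{equation*}
satisfy $\phi(0)=1$, $\phi'(0)=0$ and
\begin{equation}
\label{lin}
-\Delta\phi=W\phi,\qquad-\Delta\dot\phi=W\dot\phi+W\phi^2.
\end{equation}
If $\phi>0$ on $[0,R)$, then $\phi'<0$ on $(0,R]$. As $\beta\to-\infty$, we have $(\lambda,\alpha)\to(0,0)$, and $\phi\to1$ uniformly.
\end{lemma}

\begin{proof}
Problem \eqref{ivp} is equivalent to $v=\beta-T(ae^v)$, where
\begin{equation*}
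Tf(r)=\int_0^rs^{-9}\int_0^st^9f(t)\,dt\,ds .
\end{equation*}
The operator $T:C[0,1]\to C^2[0,1]$ is bounded, and $|Tf(r)|\le\int_0^r|f|$. Solutions and Picard iterates lie in $\{v\le\beta\}$, where $e^v$ is Lipschitz. This gives existence and uniqueness on $[0,1]$. The $n$-th power of $f\mapsto T(Wf)$ has norm at most $\lVert W\rVert_\infty^n/n!$ on $C[0,1]$. Hence $f\mapsto f+T(Wf)$ is invertible, and the analytic implicit function theorem shows that $\beta\mapsto v$ is analytic with values in $C[0,1]$, and therefore in $C^2[0,1]$. Differentiation gives $\phi=1-T(W\phi)$ and \eqref{lin}. The signs of $v'$ and $\phi'$ can be read off from the integral equations. The limits follow from $0<W\le e^\beta\max a$.
\end{proof}

The shape of the curve is governed by $\phi(1,\beta)$, because
\begin{equation}
\label{slope}
\dot\lambda=\lambda\,\phi(1,\beta),\qquad\dot\alpha=1-\phi(1,\beta).
\end{equation}

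\subsection{The Pr\"ufer angle}
Since $\phi$ and $r^9\phi'$ never vanish together, we can write
\begin{equation*}
\phi=M\cos\theta,\qquad-r^9\phi'=M\sin\theta,
\end{equation*}
where $M>0$ and $\theta$ are $C^1$ on $[0,1]\times\mathbb{R}$ and $\theta(0,\beta)=0$. By \eqref{lin},
\begin{equation}
\label{rtheta}
\theta'=r^{-9}\sin^2\theta+r^9W\cos^2\theta>0\qquad\text{for }0<r\le1.
\end{equation}
Moreover $M^2\dot\theta=[\dot\phi,\phi]$, and \eqref{lin} gives $[\dot\phi,\phi]'=r^9W\phi^3$. Therefore $\Theta(\beta):=\theta(1,\beta)$ satisfies
\begin{equation}
\label{dtheta}
M(1,\beta)^2\,\dot\Theta(\beta)=\int_0^1r^9W\phi^3\,dr.
\end{equation}
By \eqref{slope}, $\dot\lambda$ vanishes exactly where $\cos\Theta$ does.

\section{Comparison with explicit barriers}
\label{seccomp}
Both bounds on $W$ come from the following lemma.

\begin{lemma}
\label{comp}
For $i=1,2$, let $v_i\in C^2(0,R)$ and $0<b_i\in C^1(0,R)$ satisfy $-\Delta v_i=b_ie^{v_i}=:P_i$, and suppose that $b_1/b_2$ is nondecreasing. Let $\psi\in C^2(0,R)$ satisfy
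\begin{equation*}
-\Delta\psi=P_1\psi,\qquad\psi>0,\qquad\psi'\le0.
\end{equation*}
Put $z=\log(P_1/P_2)$ and $D=r^9\bigl(\psi\,(v_1-v_2)'-\psi'z\bigr)$. If $D\to0$ and $z/\psi\to0$ as $r\to0$, then $P_1\ge P_2$ in $(0,R)$.
\end{lemma}

\begin{proof}
Let $g=\log(b_1/b_2)$, so that $z=v_1-v_2+g$ and $g'\ge0$. Since $\Delta(v_1-v_2)=P_1(e^{-z}-1)$, we have
\begin{equation*}
D'=r^9P_1\psi\,(e^{-z}-1+z)-r^9\psi'g'\ge0.
\end{equation*}
Hence $D\ge0$, and $r^9\psi^2(z/\psi)'=D+r^9\psi g'\ge0$. Thus $z\ge0$.
\end{proof}

We will use twice the identity
\begin{equation}
\label{twodim}
-\Delta(r^{-4}f)=r^{-4}\Bigl(\frac{16}{r^2}f-f''-\frac{f'}{r}\Bigr).
\end{equation}
For $h\ge H$, let $r_h=\sqrt{H/h}\le1$ and
\begin{equation*}
V_h=\log\frac{16}{r^2}-\frac{hr^2}{20},\qquad W_h=\frac{16}{r^2}+h,\qquad\psi_h=r^{-4}J_0(\sqrt h\,r).
\end{equation*}
Then $-\Delta V_h=a_he^{V_h}=W_h$, and $-\Delta\psi_h=W_h\psi_h$ by \eqref{twodim} and Bessel's equation. Also $\psi_h>0$ and $\psi_h'<0$ in $(0,r_h)$, and $\psi_h(r_h)=0$.

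\begin{proposition}
\label{upper}
Let $h\ge H$ and suppose that $(a/a_h)'\le0$ in $(0,1]$. Then, for every $\beta$, we have $\phi>0$ on $[0,r_h]$, and
\begin{equation*}
W\le W_h,\qquad\frac{\psi_h'}{\psi_h}<\frac{\phi'}{\phi}<0\qquad\text{in }(0,r_h).
\end{equation*}
\end{proposition}

\begin{proof}
Apply Lemma \ref{comp} on $(0,r_h)$ with $(v_1,b_1)=(V_h,a_h)$, $(v_2,b_2)=(v,a)$ and $\psi=\psi_h$. Both $D$ and $z/\psi$ are $O(r^4|\log r|)$ as $r\to0$, so $W\le W_h$.

Suppose that $\phi>0$ on $[0,R)$, where $0<R\le r_h$. On $(0,R)$ we have
\begin{equation*}
[\psi_h,\phi]'=r^9(W_h-W)\psi_h\phi\ge0,
\end{equation*}
with strict inequality near $0$, and $[\psi_h,\phi]=O(r^4)$ as $r\to0$. Hence $[\psi_h,\phi]>0$ on $(0,R]$. If $\phi(R)$ were zero, we would get $[\psi_h,\phi](R)=R^9\psi_h(R)\phi'(R)\le0$. So $\phi$ has no first zero in $(0,r_h]$. Taking $R=r_h$ and recalling that $\phi'<0$, we obtain the bounds on $\phi'/\phi$.
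\end{proof}

The lower barrier is a regularization of $V_H$.

\begin{proposition}
\label{lower}
Suppose that $(a/a_H)'\ge0$ in $(0,1]$. Let $e^\beta>H$ and $\varepsilon=\sqrt{20/(e^\beta-H)}$. If $\phi>0$ on $[0,R]$, where $\varepsilon<R\le1$, then
\begin{equation}
\label{Wlower}
W\ge\frac{16}{r^2+\varepsilon^2}+H\ge W_H-\frac{16\varepsilon^2}{r^4}\qquad\text{in }(0,R],
\end{equation}
and
\begin{equation}
\label{decay}
\frac{r\phi'}{\phi}\le-4+\frac{3}{\log(r/\varepsilon)}\qquad\text{in }(\varepsilon,R].
\end{equation}
\end{proposition}

\begin{proof}
Let $S=r^2+\varepsilon^2$ and
\begin{equation*}
v_2=-\log S-\frac{Hr^2}{20},\qquad P_2=-\Delta v_2=\frac{16}{S}+\frac{4\varepsilon^2}{S^2}+H,\qquad b_2=P_2e^{-v_2}.
\end{equation*}
The quotient
\begin{equation*}
\frac{b_2}{a_H}=16+16\varepsilon^2\,\frac{H+4/S}{16+Hr^2}
\end{equation*}
is decreasing in $r$, so $a/b_2$ is nondecreasing. Apply Lemma \ref{comp} with $(v_1,b_1)=(v,a)$ and $\psi=\phi$. The conditions at the origin hold because all the functions are regular there and $P_2(0)=20/\varepsilon^2+H=W(0)$. We get $W\ge P_2$, which implies \eqref{Wlower}.

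Next let $L=\log(r/\varepsilon)$ and $\xi=r^{-4}L^3$. By \eqref{twodim}, \eqref{Wlower} and $e^L\ge2L$,
\begin{equation*}
\Delta\xi+W\xi\ge\Bigl(\frac{6}{L^2}-16e^{-2L}\Bigr)\frac{\xi}{r^2}\ge0\qquad\text{in }(\varepsilon,R].
\end{equation*}
Thus $[\phi,\xi]'=r^9\phi\,(\Delta\xi+W\xi)\ge0$ there. As $[\phi,\xi](\varepsilon)=0$, it follows that $\phi'/\phi\le\xi'/\xi$, which is \eqref{decay}.
\end{proof}

\section{Proof of the classification}
\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Assume the hypothesis of (i). Proposition \ref{upper} with $h=H$ and $r_h=1$ shows that, for every $\beta$,
\begin{equation*}
0<\phi(1,\beta)<1,\qquad a(1)\lambda(\beta)=W(1,\beta)\le16+H.
\end{equation*}
By \eqref{slope}, $\dot\lambda>0$ and $\dot\alpha>0$. So $\lambda$ increases from $0$ to a finite limit $\lambda_*$, while $\alpha=\beta-\log\lambda$ increases from $0$ to $\infty$. This is Type II.

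Now assume the hypothesis of (ii). We argue in three steps. Note that the number $\varepsilon$ of Proposition \ref{lower} tends to $0$ as $\beta\to\infty$.

\medskip\noindent
\textbf{Step 1.} \textit{For some $\beta$, the function $\phi$ has a zero in $[0,1]$.}

If not, Proposition \ref{lower} applies with $R=1$ for all large $\beta$. Write $J(r)=J_0(\sqrt H\,r)$ and
\begin{equation*}
q=\frac{\psi_H}{\phi}\,[\psi_H,\phi]=J^2\Bigl(\frac{r\phi'}{\phi}+4\Bigr)-rJJ'.
\end{equation*}
Then $q(1)=0$, and differentiating the first expression gives Picone's identity
\begin{equation*}
q'=-rJ^2(W-W_H)-\frac{[\psi_H,\phi]^2}{r^9\phi^2}.
\end{equation*}
By \eqref{Wlower}, $|W-W_H|\le W-W_H+32\varepsilon^2r^{-4}$. We integrate over $(\sqrt\varepsilon,1)$ and use $0\le J\le1$ and \eqref{decay}:
\begin{equation*}
\int_{\sqrt\varepsilon}^1rJ^2|W-W_H|\,dr\le q(\sqrt\varepsilon)+16\varepsilon\le\frac{6}{|\log\varepsilon|}+\sqrt\varepsilon\,\lVert J'\rVert_\infty+16\varepsilon.
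\end{equation*}
Hence $W\to W_H$ in $L^1_{\rm loc}(0,1)$ as $\beta\to\infty$. Since $W,W_H\ge H$, also $\log W\to\log W_H$ in $L^1_{\rm loc}(0,1)$. The equations for $v$ and $V_H$ give
\begin{equation*}
\Delta\log(a/a_H)=\Delta(\log W-\log W_H)+W-W_H.
\end{equation*}
The right-hand side tends to $0$ as a distribution on $(0,1)$, and the left-hand side does not depend on $\beta$. So $r^9(\log(a/a_H))'$ is constant, and letting $r\to0$ shows that the constant is $0$. Thus $a\equiv a_H$, contrary to the hypothesis.

\medskip\noindent
\textbf{Step 2.} \textit{The curve turns, and its first turn is at the maximum of $\lambda$.}

The set of $\beta$ for which $\phi$ has a zero in $[0,1]$ is closed. It is nonempty by Step 1 and bounded below by Lemma \ref{basic}. Let $\beta^*$ be its least element, and let $\phi_*$, $W_*$ be the corresponding functions. For $\beta<\beta^*$ we have $\phi>0$ and $\dot\lambda>0$, so $\phi_*\ge0$. The zeros of $\phi_*$ are simple, and therefore
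\begin{equation*}
\phi_*>0\ \text{ on }[0,1),\qquad\phi_*(1)=0,\qquad\phi_*'(1)<0.
\end{equation*}
We finish with the usual convexity argument. For $\beta\ne\beta^*$, the function $y=v(\cdot,\beta)-v(\cdot,\beta^*)$ satisfies $-\Delta y=W_*(e^y-1)$ and $y(0)\ne0$. Hence
\begin{equation*}
y(1)\phi_*'(1)=[y,\phi_*](1)=\int_0^1r^9W_*\phi_*\,(e^y-1-y)\,dr>0.
\end{equation*}
Thus $y(1)<0$, that is, $\lambda(\beta)<\lambda(\beta^*)$.

\medskip\noindent
\textbf{Step 3.} \textit{The function $\dot\lambda$ has finitely many zeros.}

By (A), $a'/a=O(r)$, whereas
\begin{equation}
\label{logah}
(\log a_h)'=\frac{2hr}{16+hr^2}+\frac{hr}{10}.
\end{equation}
So we can fix $h\ge H$ with $(a/a_h)'\le0$ in $(0,1]$. Put $\rho=r_h/2$, and let $C$ denote constants independent of $\beta$. By Proposition \ref{upper},
\begin{equation*}
\phi>0\ \text{ on }[0,\rho],\qquad W(\rho)\le C,\qquad|\phi'(\rho)|\le C\phi(\rho).
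\end{equation*}
Since $W/a=e^v$ is decreasing, $W\le C$ on $[\rho,1]$. This has two consequences. First, $0<\theta(\rho,\beta)<\pi/2$ and \eqref{rtheta} give
\begin{equation}
\label{bounded}
0<\Theta(\beta)\le C\qquad\text{for all }\beta.
\end{equation}
Second, Gronwall's inequality for $-\Delta\phi=W\phi$ gives $|\phi|\le C\phi(\rho)$ on $[\rho,1]$.

For large $\beta$, Proposition \ref{lower} applies with $R=\rho$. It gives $W\ge H$ on $(0,\rho]$, so
\begin{equation}
\label{cubic}
\frac{1}{\phi(\rho)^3}\int_0^1r^9W\phi^3\,dr\ge H\int_0^\rho r^9\Bigl(\frac{\phi(r)}{\phi(\rho)}\Bigr)^3dr-C.
\end{equation}
For fixed $r\in(0,\rho)$ and $\varepsilon<r$, integration of \eqref{decay} yields
\begin{equation*}
\frac{\phi(r)}{\phi(\rho)}\ge\Bigl(\frac\rho r\Bigr)^4\Bigl(\frac{\log(r/\varepsilon)}{\log(\rho/\varepsilon)}\Bigr)^3\to\Bigl(\frac\rho r\Bigr)^4\qquad\text{as }\beta\to\infty.
\end{equation*}
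Since $\int_0^\rho r^{-3}\,dr=\infty$, Fatou's lemma shows that the right-hand side of \eqref{cubic} tends to $\infty$. By \eqref{dtheta}, there is $\beta_1>\beta^*$ such that $\dot\Theta>0$ on $[\beta_1,\infty)$. In view of \eqref{bounded}, $\cos\Theta$ has finitely many zeros there, and so does $\dot\lambda$.

Finally, $\dot\lambda$ is analytic on $\mathbb{R}$ and positive on $(-\infty,\beta^*)$, so it also has finitely many zeros in $(-\infty,\beta_1]$. Together with Step 2, this proves (ii).

\medskip
The assertion about $a=a_h$ follows from (i) and (ii), because \eqref{logah} is strictly increasing in $h>-16$ for each $r\in(0,1]$.
\end{proof}

\end{document}
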